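\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lo}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Uniqueness up to one parameter for the minimal surface equation\\ on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two solutions of the minimal surface equation on a sector of opening less than $\pi$ coincide if they agree on the boundary and at one interior point. No growth condition is imposed on the solutions or on the data. On every unbounded convex domain containing no line, the solutions with given continuous data form a compact ordered interval, which need not reduce to a point. On much more general domains, a solution is determined by its boundary values and a finite jet at one point. The proofs rest on a uniqueness theorem for maximal hypersurfaces of Minkowski space, valid in every dimension.
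\end{abstract}

\noindent 2020 \emph{Mathematics Subject Classification.} 53A10, 35J93, 53C50.

\section*{Introduction}

The graph of a function $u$ over a domain $\Omega\subset\R^2$ is a minimal surface exactly when
\begin{equation*}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0. \tag{MSE}\label{MSE}
\end{equation*}
On a bounded domain, a solution is determined by its boundary values. On an unbounded domain this can fail: all the functions $ay$ vanish on the boundary of the half-plane $\{y>0\}$. For the Laplace equation the failure is much worse. The harmonic functions $r^{j\pi/\gamma}\sin(j\pi\theta/\gamma)$, $j\ge1$, vanish on the boundary of the sector $\{0<\theta<\gamma\}$, and they span a space of infinite dimension.

Our question is the following. Given arbitrary continuous data on the boundary of a sector of opening less than $\pi$, what is the set of solutions of \eqref{MSE} that take these values?

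The problem goes back to J.~C.~C.~Nitsche \cite{Ni}, who observed that zero data admit only the zero solution. H.~Rosenberg and R.~Sa~Earp \cite{RSE} proved that a solution always exists. P.~Collin and R.~Krust \cite{CK} showed that the difference of two solutions with the same data is zero or unbounded, which gives uniqueness for bounded data. Other sufficient conditions for uniqueness are due to J.-F.~Hwang \cite{Hw} and C.-C.~Lee \cite{Le}. Collin found that uniqueness can fail for unbounded data on unbounded domains (see \cite{Co,CK}). At the other extreme, L.~Mazet \cite{Ma1} proved that there is no solution with the values $+\infty$ and $-\infty$ on the two sides of a sector. More recent work compares a solution with a plane. This is the case for the theorems on convex domains of $\R^n$ with affine data \cite{EW}, or with bounded perturbations of affine data \cite{JWZ}, and for the work on Meeks' conjecture about disjoint graphs with zero boundary values \cite{Tk,QY}. None of these results describes the solutions for general data.

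The answer is given by Theorems \ref{main} and \ref{interval}. Theorem \ref{main} is our main result, and for a sector it reads as follows.
\begin{quote}
\emph{Two solutions of \eqref{MSE} on a sector of opening less than $\pi$ which agree on the boundary and at one interior point are equal.}
\end{quote}
The same holds on every domain with connected complement contained in such a sector. Theorem \ref{interval} then says that, on an unbounded convex domain containing no line, there are a smallest and a largest solution, and the graphs of the solutions foliate the region between them. The remaining parameter cannot be removed. For the data $r^a$ and $-r^a$ on the two sides of a sector, it is present for every $a>1$ (Proposition \ref{example}).

\medskip

In the first section we study maximal graphs in Minkowski space, which include the conjugates of minimal graphs. For them, uniqueness holds with no extra parameter, in every dimension, on every domain whose convex hull is neither a half-space nor the whole space (Theorem \ref{max}).

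The second section proves Theorem \ref{main}. The idea is that, if two solutions cross, their conjugate functions agree along a curve which cuts off a part of the sector, and this contradicts Theorem \ref{max}. We also obtain a uniqueness theorem for the Jenkins--Serrin problem on unbounded convex domains.

The third section treats openings of at least $\pi$. On a half-plane, a solution is determined by its boundary values and its gradient at one point. On a sector of any opening, it is determined by its boundary values and a jet of fixed order. We do not claim that the bounds of that section are optimal.

\medskip

Throughout, $W=\sqrt{1+|\nabla u|^2}$. Two functions on $\Omega$ have \emph{the same boundary values} if their difference tends to $0$ at every point of $\partial\Omega$. Nothing is required at infinity.

\section{Some results on maximal graphs}

\subsection{Preliminaries}

Let $n\ge2$, and let $\Lor^{n+1}$ be $\R^n\times\R$ with the quadratic form $\lo{(x,t)}{(x,t)}=|x|^2-t^2$. A smooth function $\psi$ on an open subset of $\R^n$, or its graph, is called \emph{maximal} if
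\[
|\nabla\psi|<1,\qquad \Div\left(\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}\right)=0 .
\]
The induced metric $g$ on the graph is Riemannian, and affine functions of $\Lor^{n+1}$ are harmonic for it. Hence $\Delta h=g^{ij}h_{ij}$ for a function $h(x)$. In particular $\Delta h<0$ if the Hessian of $h$ is negative semidefinite and not zero.

If $u$ solves \eqref{MSE}, the form
\[
\dd\Psi_u=\frac{u_x}{W}\,\dd y-\frac{u_y}{W}\,\dd x
\]
is closed, and its local primitive $\Psi_u$, the conjugate function, is maximal. This is Calabi's correspondence \cite{Ca}. The graphs of $u$ and $\Psi_u$ define the same conformal structure, because
\begin{equation}\label{conf}
\dd x^2+\dd y^2-\dd\Psi_u^2=W^{-2}(\dd x^2+\dd y^2+\dd u^2).
\end{equation}

We need the following result of R.~Bartnik and L.~Simon.

\begin{lem}\label{BS}
Let $\psi$ be a uniform limit of maximal functions on a closed ball with center $p$. Then either $\psi$ is maximal near $p$, or its graph contains a lightlike segment having $(p,\psi(p))$ as an interior point.
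\end{lem}

Indeed, by the comparison principle \cite[Lemma 1.2]{BS}, $\psi$ maximizes area for its boundary values. By \cite[Corollary 4.2]{BS}, such a function is a smooth spacelike solution away from the chords $[x,x']$ of the ball for which $|\psi(x)-\psi(x')|=|x-x'|$.

A \emph{lens} over a domain $D\subset\R^n$ is a pair of maximal functions $\psi_1<\psi_2$ on $D$ with the same boundary values. Let $\Sigma_1,\Sigma_2$ be their graphs. Let $\T$ be the open set of pairs $P=(p,t)$, $Q=(q,t')$ in $\Lor^{n+1}$ such that
\[
\delta:=t'-t-|q-p|>0 .
\]
On $\T$ we set
\begin{equation}\label{S}
S(P,Q)=-\lo{Q-P}{Q-P}=\delta\,(\delta+2|q-p|).
\end{equation}
A pair $(P,Q)\in\T$ is \emph{admissible} if $P\in\Sigma_1$, $Q\in\Sigma_2$ and $[p,q]\subset D$. We then also call $(p,q)$ admissible and write $S(p,q)$. The set $\A$ of admissible pairs contains $(p,p)$ for each $p\in D$.

\begin{lem}\label{ellipse}
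The set $\A$ is open in $\Sigma_1\times\Sigma_2$ and closed in $\T$. For $(P,Q)\in\A$ the following hold.
\begin{itemize}
\item[(a)] $\dist(p,\partial D)\ge\delta/2$.
\item[(b)] If $\ell$ is affine and positive on $D$, and $|\nabla\ell|=1$, then $S(p,q)\le4\,\ell(p)\ell(q)$.
\item[(c)] $\Sigma_1$ and $\Sigma_2$ contain graphs through $P$ and $Q$ over the balls $B(p,\delta/4)$ and $B(q,\delta/4)$, and the product of these graphs lies in $\A$. This remains true when $p$, $q$, $\delta$ and the graphs are taken in any other Lorentz coordinates with the same time orientation.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=\psi_2(q)-\psi_1(p)$ and $E_s=\{x:|x-p|+|x-q|\le s\}$. We claim that $E_s\subset D$ for all $s<d$. This is true for $s$ close to $|p-q|$. Suppose that it first fails at some $s<d$. At each interior point $x$ of $E_s$,
\[
\psi_2(x)-\psi_1(x)\ge d-|x-q|-|x-p|\ge d-s>0 .
\]
Since $E_s$ meets $\partial D$, this contradicts the boundary condition, and the claim follows.

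So $D$ contains the interior of the convex set $E_d$, which contains $B(p,\delta/2)$ and $B(q,\delta/2)$. This gives (a). Since $|\nabla\psi_i|<1$, it also gives (c) in the original coordinates, and (c) implies that $\A$ is open in $\Sigma_1\times\Sigma_2$ and closed in $\T$.

The ellipsoid $E_d$ has foci $p,q$ and minor semi-axis $\sqrt S/2$. The minimum of $\ell$ on it is therefore
\[
\tfrac12\Big(\ell(p)+\ell(q)-\sqrt{S+(\ell(q)-\ell(p))^2}\Big).
\]
This number is nonnegative, which gives (b).

In other Lorentz coordinates, the $\Sigma_i$ are still spacelike, so the projection $\A\to\R^n\times\R^n$ is a local diffeomorphism. Lift a segment of $B(p,\delta/4)\times B(q,\delta/4)$ issued from $(p,q)$. In each factor the time coordinate moves more slowly than the space coordinate, so the lift stays in a compact subset of $\T$. As $\A$ is closed in $\T$, the whole segment lifts. These lifts form the product of the two required graphs.
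\end{proof}

The next lemma is a maximum principle for a function of two points. Such functions are used for maximal surfaces of pseudo-hyperbolic spaces in \cite{CTT}, and a reflection like the one below appears in \cite{Br}. What matters here is that the two weights are arbitrary.

\begin{lem}\label{two}
Let $\Sigma_1,\Sigma_2$ be maximal graphs, and let $h_i>0$ be a $C^2$ function on $\Sigma_i$. Suppose that
\[
Z(P,Q)=-\lo{Q-P}{Q-P}-h_1(P)h_2(Q)
\]
has a local maximum equal to $0$ at a point of $\Sigma_1\times\Sigma_2$. Then $h_2\Delta h_1+h_1\Delta h_2\ge0$ at that point.
\end{lem}

\begin{proof}
Let $V=Q-P$ at the point, so that $\lo VV=-h_1h_2$. For $X\in T_P\Sigma_1$ and $Y\in T_Q\Sigma_2$, the vanishing of $\dd Z$ gives
\[
h_2\,\dd h_1(X)=2\lo VX,\qquad h_1\,\dd h_2(Y)=-2\lo VY .
\]
Hence the mixed second derivative of $Z$ is
\[
2\lo XY-\dd h_1(X)\,\dd h_2(Y)=2\lo{\sigma X}{Y},
\qquad \sigma X=X-2\frac{\lo VX}{\lo VV}V .
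\]
The reflection $\sigma$ is an isometry, so $\sigma(T_P\Sigma_1)$ and $T_Q\Sigma_2$ are spacelike hyperplanes. They share a subspace of dimension $n-1$, whose orthogonal complement is a Lorentzian plane. In such a plane, the product of two unit spacelike vectors has absolute value at least $1$. So there are orthonormal bases $(X_i)$ of $T_P\Sigma_1$ and $(Y_i)$ of $T_Q\Sigma_2$ with $\lo{\sigma X_i}{Y_i}\ge1$ for all $i$.

The coordinates are harmonic, so the Laplacian of $\lo VV$ in either variable is $2n$. Summing the Hessian of $Z$ over the vectors $(X_i,Y_i)$, we get
\[
0\ge-4n-h_2\Delta h_1-h_1\Delta h_2+4\sum_i\lo{\sigma X_i}{Y_i}\ge-h_2\Delta h_1-h_1\Delta h_2 .\qedhere
\]
\end{proof}

\subsection{The case of a wedge}

\begin{thm}\label{max}
Let $D\subset\R^n$ be an open set whose convex hull is neither $\R^n$ nor a half-space. Two maximal functions on $D$ with the same boundary values are equal.
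\end{thm}

Affine functions show that $\R^n$ and half-spaces have to be excluded.

\begin{proof}
Suppose not. Passing to a component of the set where the functions differ, we get a lens over a domain $D$ contained in two half-spaces with different inner normals. We first assume that these normals are not opposite. Then there are Euclidean coordinates $x=(y,z)\in\R^2\times\R^{n-2}$ and a number $A>1$ such that $|y|<Ay_1$ on $D$. Put
\[
h=\sqrt{4A^2y_1^2-|y|^2},
\]
regarded as a function on a part of $\Lor^{n+1}$. Where $0<|y|\le Ay_1$, we have $|y|\le h\le2A|y|$, and the Hessian of $h$ in $y$ is negative semidefinite with kernel $\R y$. In particular $\Delta h<0$ on maximal graphs.

By Lemma \ref{ellipse}(b), for all unit vectors $\nu\in\R^2$ close to $(1,0)$,
\begin{equation}\label{nu}
S(P,Q)\le4\,(\nu\cdot y(P))\,(\nu\cdot y(Q))\qquad\text{on }\A .
\end{equation}
Therefore
\[
c=\sup_{\A}\frac{S(P,Q)}{h(P)h(Q)}
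\]
is positive and finite. Let $(P_j,Q_j)$ be a maximizing sequence.

\medskip
\emph{Step 1: passage to a limit.}
Reversing time exchanges the roles of $\Sigma_1$ and $\Sigma_2$. So we may assume that $\rho_j=|y(Q_j)|/|y(P_j)|$ has a limit in $(0,+\infty]$. The number $c$ and the inequality \eqref{nu} are invariant under dilations and under isometries of the $(z,t)$-space that preserve the time orientation. We apply such a map, depending on $j$, to $\Sigma_1$, $\Sigma_2$ and $\A$. Since the $(z,t)$-component of $Q_j-P_j$ is timelike, we can arrange that
\[
|y(P_j)|=1,\qquad t(P_j)=0,\qquad z(P_j)=z(Q_j)=0 .
\]
Now $S(P_j,Q_j)$ is comparable to $\rho_j$, and $|q_j-p_j|=O(\rho_j)$. By \eqref{S}, the numbers $\delta_j$ are bounded away from $0$, and $Q_j=O(\rho_j)$.

We pass to a subsequence. Then $P_j\to P$, and the graphs through $P_j$ given by Lemma \ref{ellipse}(c) converge uniformly, over a fixed ball, to a graph $\Gamma_1$ through $P$. The polynomials $X\mapsto-\lo{Q_j-X}{Q_j-X}/h(Q_j)$ have bounded coefficients, because their nonconstant terms and their values at $P_j$ are bounded. They converge to
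\begin{equation}\label{b}
b(X)=-\mu\lo XX+2\lo KX-\beta,\qquad \lo KK=\mu\beta,
\end{equation}
where $\mu=\lim1/h(Q_j)$ and $K=\lim Q_j/h(Q_j)$. By Lemma \ref{ellipse}(c) and the definition of $c$,
\begin{equation}\label{touch}
b\le c\,h\quad\text{on }\Gamma_1,\qquad b(P)=c\,h(P).
\end{equation}

\emph{Step 2: we may assume that $\Gamma_1$ contains a lightlike segment through $P$.}
If $\mu=0$, then $b$ is affine. If $\Gamma_1$ were maximal near $P$, the function $ch-b$ would have negative Laplacian at an interior minimum. So Lemma \ref{BS} gives the segment.

If $\mu>0$, then $Q_j\to Q$, and we may assume that the graphs through $Q_j$ converge to a graph $\Gamma_2$. The function $S(X,Y)-c\,h(X)h(Y)$ is nonpositive on $\Gamma_1\times\Gamma_2$ and vanishes at $(P,Q)$. By Lemma \ref{two}, the two graphs cannot both be maximal near these points. In this case $\lim\rho_j$ is finite, so the two graphs play symmetric roles. We exchange them in Step 1 if necessary, and apply Lemma \ref{BS}.

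\medskip
\emph{Step 3: the segment points to the edge $\{y=0\}$.}
Write it as $P+s\xi$, with $|s|$ small and $\xi\neq0$ a null vector. Along it, $b$ is affine and $h$ is concave. A nonnegative concave function which vanishes at an interior point is zero. So \eqref{touch} gives $b=ch$ on the segment. Thus $h$ is affine there, and $y(\xi)\in\R\,y(P)$.

Suppose that $y(\xi)=0$. Then $b$ is constant on the segment, so $\lo{K-\mu P}{\xi}=0$. The vector $K-\mu P=\lim(Q_j-P_j)/h(Q_j)$ has no $z$-component. Its time component is positive, since $t(Q_j)\ge\max(\delta_j,\rho_j-1)$. As $t(\xi)\ne0$, we have a contradiction. So we can normalize $\xi$ by $y(\xi)=y(P)$.

\medskip
\emph{Step 4: conclusion.}
Translate the whole sequence by $\xi-P$, a vector of the $(z,t)$-space. This changes $K$ and $\beta$, but \eqref{nu}, \eqref{b} and \eqref{touch} still hold, and now $P=\xi$ is null. For $s$ close to $1$,
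\[
2s\lo KP-\beta=b(sP)=cs\,h(P).
\]
Hence $\beta=0$, the vector $K$ is null, and $2\lo KP=b(P)>0$.

Let $a=y(P)$ and $a'=y(K)$. These vectors are not zero; denote their polar angles by $\theta,\theta'$. The $(z,t)$-components of $P$ and $K$ are timelike, of lengths $|a|$ and $|a'|$. By the reversed Cauchy--Schwarz inequality, their product has absolute value at least $|a||a'|$. It is positive, because $\lo KP>0$. So
\[
b(P)\ge2\,a\cdot a'+2|a||a'| .
\]
On the other hand, divide \eqref{nu} by $h(Q_j)$ and pass to the limit, with $\nu=(\cos\phi,\sin\phi)$. For all small $\phi$ we get
\[
b(P)\le4(\nu\cdot a)(\nu\cdot a')=2\,a\cdot a'+2|a||a'|\cos(\theta+\theta'-2\phi).
\]
The cosine cannot be $1$ for all small $\phi$, so this is a contradiction.

\medskip
It remains to treat opposite normals. After scaling, $x=(y,z)\in\R\times\R^{n-1}$ and $|y|<1$ on $D$. We take $h=\sqrt{4-y^2}$ and use no dilations. By Lemma \ref{ellipse}(b), $S\le16$. So $c$ is finite, the normalized sequences $P_j,Q_j$ are bounded, and $\delta_j$ is bounded away from $0$. Steps 1 and 2 apply with $\mu>0$. In Step 3, the strict concavity of $h$ forces $y(\xi)=0$, which we saw is impossible.
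\end{proof}

\section{The general result}

\subsection{The order of contact of two solutions}

Let $u,v$ be solutions of \eqref{MSE} on a domain $\Omega\subset\R^2$, such that $f=u-v$ is not constant. They are real analytic. Let $f^*$ denote a local primitive of $\dd\Psi_u-\dd\Psi_v$. We have
\[
\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}-\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=M\nabla f,
\]
where the matrix $M$ is analytic, symmetric and positive definite. So $\Div(M\nabla f)=0$, and $\dd f\wedge\dd f^*\ne0$ wherever $\nabla f\ne0$.

Suppose that $f-f(p)$ \emph{vanishes to order $m$} at $p$, that is, its first nonzero Taylor term has degree $m\ge1$. In a suitable linear complex coordinate $\zeta$ centered at $p$, the leading terms of $f-f(p)$ and $f^*-f^*(p)$ are nonzero multiples of $\operatorname{Re}\zeta^m$ and $\operatorname{Im}\zeta^m$. Thus the critical points of $f$ are isolated. The level set of $f^*$ through $p$ consists locally of $2m$ branches issued from $p$, and $f^*-f^*(p)$ changes sign across each of them. The branches are alternately \emph{ascending} and \emph{descending}, according to whether $f$ increases or decreases along them.

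\begin{lem}\label{arcs}
Suppose that $u$ and $v$ have the same boundary values. If $f(p)\ge0$, each ascending branch at $p$ extends to a simple arc in $\Omega$ which tends to infinity, and along which $f$ increases and $\dd f^*$ vanishes. If $f(p)\le0$, the analogous statement holds for descending branches. If $f(p)=0$, the $2m$ arcs so obtained meet only at $p$.
\end{lem}

\begin{proof}
Follow the level curve of $f^*$ in the direction of increasing $f$. On reaching a critical point, continue along any ascending branch. The arc is simple since $f$ increases. Consider an arc which has been continued as far as possible. If it had a limit point $x\in\Omega$, then $f$ would increase to $f(x)$ along it. The point $x$ cannot be regular, because level curves of $f^*$ that pass close to a regular point $x$ cross the level $f(x)$. Since critical points are isolated, the arc would then converge to $x$, and it could be continued. So it has no limit point in $\Omega$. It has none on $\partial\Omega$ either, because $f$ tends to $0$ there. Hence it tends to infinity.

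Let $f(p)=0$. Away from $p$, we have $f>0$ on ascending arcs and $f<0$ on descending arcs, so arcs of different kinds do not meet. If two arcs of the same kind met, they would form a closed curve enclosing a branch of the other kind. That branch could not reach infinity.
\end{proof}

At a zero of order $m$, these arcs cut the plane into $2m$ \emph{regions}. We call a region \emph{interior} if it is contained in $\Omega$. Each component of $\R^2\setminus\Omega$ lies in a single region. So if $\R^2\setminus\Omega$ has $k$ components,
\begin{equation}\label{count}
\text{at least $2m-k$ regions are interior.}
\end{equation}
The closure of an interior region $G$ lies in $\Omega$ and is homeomorphic to a closed half-plane. So $\Psi_u$ and $\Psi_v$ are single-valued near $\overline G$, and we can normalize them to agree on $\partial G$. They are not identical in $G$, since $f$ is not constant.

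We say that \emph{the ends of $\Omega$ lie in convex sectors} if, outside some closed disc, each component of $\Omega$ is contained in a sector of opening less than $\pi$. The sector may depend on the component.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a domain whose ends lie in convex sectors, and whose complement has $k<\infty$ components. Let $u$ and $v$ be distinct solutions of \eqref{MSE} on $\Omega$ with the same boundary values. Then every zero of $u-v$ has order at most $k/2$. In particular, if $\R^2\setminus\Omega$ is connected, then $u<v$ everywhere or $u>v$ everywhere.
\end{thm}

\begin{proof}
Suppose that there is a zero of order $m>k/2$. By \eqref{count}, there is an interior region $G$. We can remove a compact set from $\overline G$ so that what remains is connected and lies outside the given disc. What remains is then contained in one sector of opening less than $\pi$. So $G$ is contained in a translate of that sector. The maximal functions $\Psi_u$ and $\Psi_v$ agree on $\partial G$ and are not identical. This contradicts Theorem \ref{max}.
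\end{proof}

For a strip we have $k=2$. So two solutions on a strip with the same boundary values are equal if their graphs are tangent at one point.

\subsection{The case of convex domains}

\begin{thm}\label{interval}
Let $\Omega$ be an unbounded convex domain containing no line, let $p_0\in\Omega$, and let $\varphi$ be continuous on $\partial\Omega$. The map $u\mapsto u(p_0)$ is a homeomorphism from the set of solutions of \eqref{MSE} with boundary values $\varphi$, with the topology of locally uniform convergence, onto a nonempty compact interval. There are a smallest solution $u^-$ and a largest solution $u^+$. Each point $(p,z)$ with $p\in\Omega$ and $u^-(p)\le z\le u^+(p)$ lies on the graph of exactly one solution.
\end{thm}

\begin{proof}
The complement of $\Omega$ is connected, and we may assume that $\Omega\subset\{|y|<Ax\}$ for some $A$. By Theorem \ref{main}, the solutions are strictly ordered.

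Existence and compactness follow from the usual barriers, as in \cite{RSE}. For large $R$, let $\Omega_R=\Omega\cap\{x<R\}$. By \cite{JS}, there are solutions $U_R^\pm$ on $\Omega_R$ with the values $\varphi$ on $\partial\Omega\cap\{x<R\}$ and $\pm\infty$ on the chord $\Omega\cap\{x=R\}$. The comparison principle of \cite{JS} allows finitely many exceptional boundary points. So every solution on $\Omega$, or on $\Omega_{R'}$ with $R'>R$, which equals $\varphi$ on $\partial\Omega$ satisfies $U_R^-\le u\le U_R^+$ on $\Omega_R$. By the interior estimates, a sequence of such solutions on domains exhausting $\Omega$ has a convergent subsequence, and the limit takes the values $\varphi$. The Dirichlet problem is solvable on the bounded convex domains $\Omega_R$. Hence the set of solutions is nonempty and compact, $u^\pm$ exist, and $u\mapsto u(p_0)$ is a homeomorphism onto its image.

Let $u^-(p_0)\le z\le u^+(p_0)$. For $s\in[0,1]$, solve on $\Omega_R$ with the boundary values $(1-s)u^-+su^+$. The solution depends continuously on $s$, so for some $s$ it equals $z$ at $p_0$. Letting $R\to\infty$, we get a solution on $\Omega$ with $u(p_0)=z$. Since $p_0$ is arbitrary, the theorem follows.
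\end{proof}

We now show that the interval is nontrivial for a large class of data. These are finite versions of the data for which there is no solution by \cite{Ma1}.

\begin{prop}\label{example}
Let $\Omega=\{|\theta|<\alpha\}$ with $\alpha<\pi/2$. Let $\lambda>0$ be continuous and increasing, with $\int^\infty\dd r/\lambda(r)<\infty$. Let $\varphi$ be continuous on $\partial\Omega$. Suppose that, for large $r$, we have $\varphi\ge\lambda(r)$ on the side $\theta=\alpha$ and $\varphi\le-\lambda(r)$ on the side $\theta=-\alpha$. Then $u^+\to+\infty$ and $u^-\to-\infty$ along the bisector.
\end{prop}

\begin{proof}
By symmetry, it is enough to treat $u^+$. Rotate $\Omega$ slightly counterclockwise, so that its bisector and its upper side lie in the quadrant $\{x>0,\ y>0\}$ and its lower side still lies in $\{y<0\}$. We construct a subsolution on this quadrant, as a horizontal graph $y=B(x,z)$.

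Let $\chi(z)$ be smooth, equal to $0$ for $z\le1/2$ and to $1$ for $z\ge1$, with $\chi'>0$ in between. Let $H(x,z)$ be its bounded harmonic extension to $\{x\ge0\}$. Then $H_z>0$ for $x>0$, and $H\ge1/2$ for $z\ge1$. Using Hopf's lemma where $\chi'=0$, we see that $\nabla H$ does not vanish on the boundary either. At large distance $\rho$ from the origin, $|\nabla H|$ is comparable to $\rho^{-1}$ and $|D^2H|=O(\rho^{-2})$. Hence $|D^2H|\le C|\nabla H|^2$ everywhere. The function $F=2H-H^2$ is therefore Lipschitz and satisfies
\[
0\le F\le1,\qquad F(0,0)=0,\qquad |D^2F|\le-C\Delta F ,
\]
where $\Delta$ is here the Euclidean Laplacian.

For large $j$, choose $r_j$ with $\lambda(r_j)=2^{j+1}$. The hypothesis on $\lambda$ gives $\sum r_j2^{-j}<\infty$. Put
\[
B(x,z)=\sum_{j\ge j_0}2r_j\,F(2^{-j}x,2^{-j}z).
\]
The series converges locally in $C^2$. We have $|D^2B|\le-C\Delta B$, and $\sup|\nabla B|$ is small if $j_0$ is large. Then
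\[
(1+|\nabla B|^2)\Delta B-D^2B(\nabla B,\nabla B)\le0 .
\]
For fixed $x>0$, we have $B_z>0$, and $B$ increases from $0$ to $+\infty$ as $z$ runs over $\R$. So the equation $B(x,w(x,y))=y$ defines a function $w$ on the quadrant. Its subgraph is $\{y>B\}$, so the last inequality says that $w$ is a subsolution of \eqref{MSE}. It increases with $y$, and it tends to $-\infty$ on the positive $x$-axis. For fixed $z$, dominated convergence gives $B(x,z)=o(x)$ as $x\to\infty$. Hence $w\to+\infty$ along the bisector.

Add a positive constant to $\varphi$, so that $\varphi\ge2^{j_0}$ on the upper side. If $2^j\le w\le2^{j+1}$ at a point of that side, with $j\ge j_0$, then $r\ge y=B(x,w)\ge r_j$. So $\varphi\ge\lambda(r_j)\ge w$ at that point. Thus $w\le\varphi$ on the whole upper side. Since $w$ increases with $y$, we also have $\limsup w\le\varphi(0)$ at the vertex, within $\Omega$.

Extend $\varphi$ continuously to $\overline\Omega$, set $w=-\infty$ for $y\le0$, and solve \eqref{MSE} on $\Omega_R$ with the boundary values $\max(\varphi,w)$. The solution lies above $w$. Letting $R\to\infty$, we obtain $u^+\ge w$.
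\end{proof}

\subsection{Infinite boundary values}

\begin{prop}\label{JS}
Let $\Omega$ be an unbounded convex domain containing no line, let $E\subset\partial\Omega$ be closed and countable, and let $u,v$ be solutions of \eqref{MSE} on $\Omega$. Suppose that each component of $\partial\Omega\setminus E$ is of one of two kinds:
\begin{itemize}
\item an arc on which $u-v$ tends to $0$;
\item a straight arc on which $u$ and $v$ both tend to $+\infty$, or both tend to $-\infty$.
\end{itemize}
Then $u<v$, $u>v$ or $u\equiv v$. If all the arcs are of the second kind, then $u-v$ is constant.
\end{prop}

\begin{proof}
The function $f^*=\Psi_u-\Psi_v$ is Lipschitz on $\overline\Omega$. Along a straight arc where a solution tends to $\pm\infty$, its conjugate function has derivative $\pm1$ with respect to arc length \cite{JS}. So $f^*$ is constant on each arc of the second kind. Hence it takes only countably many values on $E$ and on these arcs.

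Suppose that $f=u-v$ vanishes somewhere but not identically. Then $f^*$ is strictly monotone along some arc of $\{f=0\}$. So there is a zero $p$ of $f$ at which $f^*$ takes none of those countably many values. The level curves of $f^*$ through $p$ can accumulate on $\partial\Omega$ only at arcs of the first kind. The proofs of Lemma \ref{arcs} and Theorem \ref{main} therefore apply at $p$, and give a contradiction.

If all the arcs are of the second kind, then $f^*(\partial\Omega)$ is connected and countable, hence a point. By Theorem \ref{max}, $f^*$ is constant, and so is $f$.
\end{proof}

For the unbounded convex polygons with unit edges studied in \cite{MRT}, uniqueness was proved there among solutions whose conjugate function is bounded. When the polygon contains no line, Proposition \ref{JS} removes that restriction.

\section{An extension to openings of at least $\pi$}

\subsection{The case of the half-plane}

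Theorem \ref{max} fails on a half-plane. The following statement takes its place.

\begin{prop}\label{half}
Let $G$ be a domain contained in a half-plane and bounded by one properly embedded, piecewise analytic copy of $\R$. Let $u,v$ solve \eqref{MSE} near $\overline G$, with $\Psi_u=\Psi_v$ on $\partial G$. Then $\Psi_u-\Psi_v$ does not change sign in $G$.
\end{prop}

\begin{proof}
Choose an affine function $\ell$ with $|\nabla\ell|=1$ and $\ell\ge1$ on $G$. We give $G$ the conformal structure \eqref{conf} defined by $u$. Let $D$ be a component of $\{\Psi_u<\Psi_v\}$ in $G$, so that $(\Psi_u,\Psi_v)$ is a lens over $D$. For $q\in D$, put
\[
w_q(p)=\frac{S(p,q)}{\ell(q)}\quad\text{if $(p,q)$ is admissible},\qquad w_q(p)=0\quad\text{otherwise},
\]
and let $w=\sup_qw_q$. Then $w$ is positive on $D$ and zero elsewhere, and $w\le4\ell$ by Lemma \ref{ellipse}(b). We show that $w$ is continuous on $\overline G$ and subharmonic.

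Let $p$ stay in a bounded set, and let $(p,q)$ be admissible with $|q-p|\ge2$. Let $p'$ be the point of $[p,q]$ at distance $1$ from $p$. On $[p,p']$ we have $|\nabla\Psi_u|\le1-\kappa$, where $\kappa>0$ depends only on the bounded set. So $(p',q)$ is admissible with $\delta\ge\kappa$. By \eqref{S} and Lemma \ref{ellipse}(b),
\[
\kappa|q-p|\le S(p',q)\le4\ell(p')\ell(q).
\]
Since also $S(p,q)\le4\ell(p)\ell(q)$, it follows that
\begin{equation}\label{Q}
Q=O(\ell(q))\quad\text{for admissible pairs with $p$ bounded.}
\end{equation}
Each $w_q$ is continuous, because $\A$ is closed in $\T$. By \eqref{Q}, the $w_q$ are locally Lipschitz, uniformly in $q$. So $w$ is continuous.

Let a $C^2$ function $h$ touch $w$ from above at a point $p\in D$, and choose $q_j$ with $w_{q_j}(p)\to w(p)$. If a subsequence converges to a point $q$, then $(p,q)$ is admissible. Lemma \ref{two}, with the weights $h$ and $\ell$, gives $\Delta h(p)\ge0$. Otherwise $\ell(q_j)\to\infty$ by \eqref{Q}. By \eqref{S} and \eqref{Q}, the numbers $\delta_j$ are bounded away from $0$. So, on a fixed neighborhood of $p$, the function $w_{q_j}$ is the restriction of $X\mapsto-\lo{Q_j-X}{Q_j-X}/\ell(q_j)$ to the graph of $\Psi_u$. A subsequence converges to the restriction of an affine function. This limit is harmonic and touches $h$ from below at $p$, so again $\Delta h(p)\ge0$. Thus $w$ is subharmonic in $D$. As it is continuous, nonnegative and zero outside $D$, it is subharmonic in $G$.

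Now suppose that $\Psi_u-\Psi_v$ changes sign. The construction also applies to the lens $(-\Psi_u,-\Psi_v)$ over a component of $\{\Psi_u>\Psi_v\}$. We get two nonzero subharmonic functions $w_1,w_2$ which vanish on $\partial G$ and satisfy $0\le w_i\le4\ell$ and $w_1w_2=0$.

A properly immersed minimal surface with boundary that lies in a half-space is parabolic: its bounded harmonic functions are determined by their boundary values \cite[Theorem 3.1]{CKMR}. Apply this to the graph of $u$ over $\overline G$. It shows that $\overline G$ is conformally the closed half-plane $\{\operatorname{Im}\zeta\ge0\}$. Let $H_{i,R}$ be the harmonic function on the half-disc of radius $R$ with boundary values $w_i$. It increases with $R$, is at most $4\ell$, and vanishes on the diameter. By reflection, its limit is a positive harmonic function which vanishes on the real axis. So the limit is $a_i\operatorname{Im}\zeta$ with $a_i>0$, and $w_i\le a_i\operatorname{Im}\zeta$. Since $w_1w_2=0$,
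\[
w_1/a_1+w_2/a_2\le\operatorname{Im}\zeta .
\]
The same inequality then holds for the $H_{i,R}$. Letting $R\to\infty$ gives $2\operatorname{Im}\zeta\le\operatorname{Im}\zeta$, which is absurd.
\end{proof}

\begin{thm}\label{halfthm}
Let $\Omega\subset\R^2$ be a domain whose complement has $k<\infty$ components. Suppose that, outside some closed disc, each component of $\Omega$ is contained in a half-plane. Let $u$ and $v$ be distinct solutions of \eqref{MSE} on $\Omega$ with the same boundary values. Then every zero of $u-v$ has order at most $k$. If $k=1$, then $\nabla u\ne\nabla v$ at every point of $\Omega$.
\end{thm}

\begin{proof}
The hypothesis implies that $\R^2\setminus\Omega$ is unbounded. In particular $k\ge1$, and $f=u-v$ is not constant.

Suppose that $f$ has a zero of order $m>k$. By \eqref{count}, more than half of the $2m\ge4$ regions are interior, so two adjacent ones are. Together with their common arc, they form a domain $G$ in which $f^*$ changes sign and on whose boundary $f^*$ vanishes. As in the proof of Theorem \ref{main}, $G$ lies in a half-plane. This contradicts Proposition \ref{half}.

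Now let $k=1$, and suppose that $\nabla f(p)=0$. We may assume that $f(p)\ge0$ and $f^*(p)=0$. By Lemma \ref{arcs}, two ascending branches at $p$ extend to infinity. If these arcs met again, they would enclose a bounded subdomain of $\Omega$ with $f^*=0$ on its boundary, which Theorem \ref{max} excludes. So they form a properly embedded line. One of its sides, $G$, is contained in $\Omega$, and hence in a half-plane. This side contains a descending branch at $p$, across which $f^*$ changes sign. This again contradicts Proposition \ref{half}.
\end{proof}

\subsection{The case of wider ends}

Our last result applies in particular, with $N=3$, to the domains that coincide outside a compact set with a sector of any opening, as in \cite{Ma1}, provided that their complement has finitely many components.

\begin{thm}\label{wide}
Let $\Omega\subset\R^2$ be a domain which is the union of a bounded set and $N$ convex open sets, and whose complement has $k<\infty$ components. Let $u$ and $v$ be distinct solutions of \eqref{MSE} on $\Omega$ with the same boundary values. Then every zero of $u-v$ has order at most $k/2+8N$.
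\end{thm}

\begin{proof}
By \eqref{count}, it is enough to show that at most $16N$ of the regions at a zero are interior. Let $G$ be an interior region. It contains a domain $D$ over which $\Psi_u$ and $\Psi_v$, in some order, form a lens $(\psi_1,\psi_2)$. Fix $p_0\in D$. Take $R$ large, with the circle $\{r=R\}$ transverse to the arcs and avoiding their corners. Let $\omega_i$ be the harmonic measure of that circle in $G\cap\{r<R\}$, for the conformal structure of the graph of $\psi_i$. We claim that
\begin{equation}\label{hm}
\omega_1(p_0)+\omega_2(p_0)\ge c\,R^{-2},
\end{equation}
with $c>0$ independent of $R$.

Let $\varepsilon$ be the left-hand side, and put $h_i=\omega_i+\varepsilon(2-r^2/R^2)$. Then $h_i\ge\varepsilon$ and $\Delta h_i<0$. Consider the quotient $S(p,q)/(h_1(p)h_2(q))$ on admissible pairs with $|p|,|q|\le R$. It attains its maximum, because $\A$ is closed in $\T$. By Lemma \ref{two}, one of the two points of a maximizing pair lies on the circle, where $h_i\ge1$. By \eqref{S} and Lemma \ref{ellipse}(a), $S\le CR^2$. Hence
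\[
\frac{S(p_0,p_0)}{9\varepsilon^2}\le\frac{CR^2}{\varepsilon},
\]
which is \eqref{hm}.

Next we use Beurling's inequality \cite[Chapter IV, \S5]{GM}. In a Jordan domain, the harmonic measure at $p_0$ of a finite union $E$ of boundary arcs is at most $\frac8\pi e^{-\pi\Lambda}$. Here $\Lambda$ is the extremal distance between $E$ and any arc joining $p_0$ to the boundary. We fix such an arc from $p_0$ to $\partial G$. By \eqref{conf}, we may compute $\Lambda$ on the minimal graph of $u$ or $v$, with the metric $\dd s/|X|$, where $X$ is the position vector in $\R^3$. Let $a_i(G,R)$ be the area, in this metric, of the part of the graph over $G$ where $1\le|X|\le R$. Curves from the fixed arc to the circle have length at least $\log R-O(1)$ in this part. So
\[
\omega_i(p_0)\le\frac8\pi\exp\left(-\pi\,\frac{(\log R-O(1))^2}{a_i(G,R)}\right).
\]
With \eqref{hm}, this gives
\begin{equation}\label{area}
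a_1(G,R)+a_2(G,R)\ge\Big(\frac\pi2-o(1)\Big)\log R .
\end{equation}

A minimal graph over a convex set has area at most $2\pi\rho^2$ in a ball of radius $\rho$. The closures of the interior regions lie in $\Omega$, so the graphs have finite area over their bounded parts. Hence the sum of the left-hand sides of \eqref{area} over all interior regions is at most $8\pi N\log R+O(1)$. There are therefore at most $16N$ such regions.
\end{proof}

\end{document}
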